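\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\rho{\varrho}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Periodic oscillations of divide-and-conquer recurrences:\\
a short proof of the Hwang--Janson--Tsai theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha,\beta>0$ and let $f$ satisfy
\[
  f(n)=\alpha f\bigl(\lfloor\tfrac n2\rfloor\bigr)
      +\beta f\bigl(\lceil\tfrac n2\rceil\bigr)+g(n)\qquad(n\ge2).
\]
Hwang, Janson and Tsai found a necessary and sufficient condition on
$g$ for
\[
  f(n)=n^{\log_2(\alpha+\beta)}P(\log_2n)-Q(n)
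\]
to hold with $P$ continuous and $1$-periodic and $Q$ of lower order,
together with formulas for $P$ and $Q$. We give a short,
self-contained proof of their full theorem. The recurrence passes
from the integers to the reals because its defect on each unit
interval is determined by the two endpoint values, which are zero.
The condition on $g$ and all the formulas are then read off one
telescoping sum. The proof also applies to $q$-ary recurrences with
complex weights.
\end{abstract}

\section{Introduction}

This note concerns the main theorem of Hwang, Janson and Tsai
\cite[Theorem~2.10]{HJT22} on the recurrence
\begin{equation}\label{rec}
  f(n)=\alpha f\bigl(\lfloor\tfrac n2\rfloor\bigr)
      +\beta f\bigl(\lceil\tfrac n2\rceil\bigr)+g(n)\qquad(n\ge2),
\end{equation}
where $\alpha,\beta>0$, and $f(1)$ and the toll sequence $g$ are
arbitrary. With $\rho:=\log_2(\alpha+\beta)$, the theorem determines
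exactly when
\begin{equation}\label{goal}
  f(n)=n^\rho P(\log_2n)-Q(n)\qquad(n\ge1)
\end{equation}
with $P$ continuous and $1$-periodic and $Q(n)=o(n^\rho)$. Our
purpose is
\begin{itemize}
\item to prove the whole theorem (Theorem~\ref{main} below) by a
  simpler argument, with no further assumption on $g$ or on the sign
  of $\rho$; and
\item to show that this argument also covers the $q$-ary recurrences
  and the zero or negative weights for which extensions are sketched
  in \cite[Sections~6.1, 6.2 and~7]{HJT22}.
\end{itemize}

\paragraph{The original proof.}
The theorem is stated in terms of an extension of $f$ and $g$ to real
arguments by means of an interpolation function $\varphi$. The proof
in \cite{HJT22} first verifies
\begin{equation}\label{real}
  f(x)=(\alpha+\beta)f\bigl(\tfrac x2\bigr)+g(x)\qquad(x\ge2)
\end{equation}
by two computations, one for each parity of $\lfloor x\rfloor$
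(Lemma~2.1 there). It then solves \eqref{real} by iterating down to
$[1,2)$, and splits the solution into the contributions of $f(1)$ and
of $g$ (Lemma~2.7). A periodic function is written down for each
part and shown to be continuous. The second part is compared with its
periodic function, and $Q$ is estimated as the tail of a series
(Proposition~2.12). Finally the two parts are recombined.

\paragraph{A shorter route.}
We make two changes. First, we obtain \eqref{real} by uniqueness
instead of computation. On each interval $[n,n+1]$, its three terms
lie in a single two-dimensional space, whose members are determined
by their endpoint values. At the endpoints, \eqref{real} is just
\eqref{rec}.

Second, we do not solve the recurrence or split its solution. We
obtain $P(t)$ as the limit of $x^{-\rho}f(x)$ along $x=2^{m+t}$,
$m\to\infty$. Such a limit is periodic by its form, and continuous
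when the convergence is uniform. The differences of consecutive terms
are, up to a common factor, the terms of the series for $Q$. Thus
Lemma~2.7 and Proposition~2.12 of \cite{HJT22} are no longer needed,
and the explicit formula for $P$ becomes a by-product: it is the
identity \eqref{goal} at real arguments in $[1,2)$.

\paragraph{What is borrowed.}
The theorem, the interpolation and equation \eqref{real} are due to
Hwang, Janson and Tsai \cite{HJT22}, who had treated $\alpha=\beta=1$
in \cite{HJT17}. Our step (i)$\Rightarrow$(ii) is their argument
\cite[Proposition~2.11]{HJT22}, and a counterpart of our sum
\eqref{tele}, for the contribution of $g$ alone, occurs within their
proof of Proposition~2.12. The function $\varphi$ is de Rham's
function \cite{deRham,BK}; its construction by a contraction is
classical, and is in substance the third of the constructions in
\cite[Lemma~2.3]{HJT22}. Spaces of interpolants that are stable under
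refinement of the grid are standard in subdivision theory \cite{CDM},
and telescoping to a limit such as $\lim_m2^{-m}f(2^mx)$ is familiar
from Hyers \cite{Hyers}. We use no result of these papers without
proof.

\paragraph{Other approaches.}
Periodic oscillations in recurrences of this kind have also been
derived by Mellin transforms \cite{FG}, and through dilation
equations and regular sequences \cite{Dumas,HKL}. Kieffer
\cite{Kieffer} treats unit weights with bounded tolls. These results
restrict the toll and do not give the equivalence in
Theorem~\ref{main}. The method of \cite{HJT22} is carried over to
$q$-ary recurrences with positive weights in
\cite[Appendix~A]{HJT24}.

\medskip
Section~\ref{S:proof} contains the complete proof, and
Section~\ref{S:ext} the extensions.

\paragraph{Notation.}
We write $A:=\alpha+\beta=2^\rho$ and $\{t\}:=t-\lfloor t\rfloor$.
Results of \cite{HJT22} are numbered as in the arXiv version of
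October 2022.

\section{The recurrence with $\alpha,\beta>0$}\label{S:proof}

\paragraph{From integers to reals.}
Let $\varphi$ be a function on $[0,1]$ satisfying
\begin{equation}\label{phi}
\begin{gathered}
  \varphi(0)=0,\qquad \varphi(1)=1,\\
  A\varphi\bigl(\tfrac t2\bigr)=\beta\varphi(t),\qquad
  A\varphi\bigl(\tfrac{1+t}2\bigr)=\beta+\alpha\varphi(t)
  \qquad(0\le t\le1).
\end{gathered}
\end{equation}
Put $g(x):=0$ for $0\le x\le1$, and extend each of the sequences
$u=f$ and $u=g$ by
\begin{equation}\label{interp}
  u(n+t):=(1-\varphi(t))\,u(n)+\varphi(t)\,u(n+1)
  \qquad(n\ge1,\ 0\le t\le1).
\end{equation}
Call a function on $[0,1]$ \emph{$\varphi$-affine} if it equals
$a+b\varphi$ for some constants $a,b$. Its values at $0$ and $1$ are
$a$ and $a+b$, so it vanishes identically if it vanishes at both
endpoints.

\begin{lemma}\label{L:real}
If \eqref{rec}, \eqref{phi} and \eqref{interp} hold, then
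$f(x)=Af(\frac x2)+g(x)$ for all real $x\ge2$.
\end{lemma}

\begin{proof}
Let $D(x):=f(x)-Af(\frac x2)-g(x)$. Since $\varphi(\frac12)=\beta/A$,
we have $Af(\frac n2)=\alpha f(\lfloor\frac n2\rfloor)
+\beta f(\lceil\frac n2\rceil)$ by \eqref{interp}. So \eqref{rec}
says that $D(n)=0$ for all integers $n\ge2$.

Fix $n=2k+j\ge2$ with $j\in\{0,1\}$. As functions of $t\in[0,1]$,
both $f(n+t)$ and $g(n+t)$ are $\varphi$-affine. So is
$f(\frac{n+t}2)=f(k+\frac{j+t}2)$: it is an affine function of
$\varphi(\frac{j+t}2)$, which is $\varphi$-affine by \eqref{phi}.
Hence $D(n+t)$ is $\varphi$-affine. It vanishes at $t=0$ and $t=1$,
and therefore on $[0,1]$.
\end{proof}

\begin{lemma}\label{L:phi}
Exactly one continuous function $\varphi$ satisfies \eqref{phi}.
\end{lemma}

\begin{proof}
The continuous functions $\psi$ on $[0,1]$ with $\psi(0)=0$ and
$\psi(1)=1$ form a complete metric space under the uniform distance.
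Define $T\psi(\frac t2):=\beta\psi(t)/A$ and
$T\psi(\frac{1+t}2):=(\beta+\alpha\psi(t))/A$ for $0\le t\le1$. The
two pieces run from $0$ to $\beta/A$ and from $\beta/A$ to $1$, so
$T$ maps the space into itself. It multiplies distances by
$\max(\alpha,\beta)/A<1$, and so has a unique fixed point.
\end{proof}

We use this $\varphi$ for the rest of the section. Then $f$ is
continuous on $[1,\infty)$.

\paragraph{The equivalence and the identities.}
We can now state and prove the theorem.

\begin{thm}[Hwang, Janson and Tsai]\label{main}
Let $f$ and $g$ satisfy \eqref{rec} and be extended by
\eqref{interp}. Then each of the following conditions implies the
others.
\begin{itemize}
\item[\textup{(i)}] There is a continuous $1$-periodic $P$ with
  $n^{-\rho}f(n)=P(\log_2n)+o(1)$ as $n\to\infty$ through the
  integers.
\item[\textup{(ii)}] There is a continuous $1$-periodic $P$ with
  $x^{-\rho}f(x)=P(\log_2x)+o(1)$ as $x\to\infty$ through the reals.
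\item[\textup{(iii)}] There is a $1$-periodic $P$, not assumed
  continuous, with $x^{-\rho}f(x)=P(\log_2x)+o(1)$ as $x\to\infty$
  through the reals.
\item[\textup{(iv)}] The series
  \begin{equation}\label{Q}
    Q(x):=\sum_{k\ge1}2^{-\rho k}g(2^kx)
  \end{equation}
  is uniformly convergent on $[1,2]$.
\end{itemize}
In that case \eqref{Q} converges for every $x>0$, we have
$Q(x)=o(x^\rho)$ as $x\to\infty$, and
\begin{equation}\label{identity}
  f(x)=x^\rho P(\log_2x)-Q(x)\qquad(x\ge1).
\end{equation}
The function $P$ is the same in \textup{(i)--(iii)}, namely
\begin{equation}\label{P}
  P(t)=\sum_{m\in\mathbb Z}2^{-\rho(m+t)}g(2^{m+t})+f(1)P_0(t)
  \qquad(t\in\mathbb R),
\end{equation}
where $P_0(t):=A^{-\{t\}}\bigl(1+(A-1)\varphi(2^{\{t\}}-1)\bigr)$.
\end{thm}

\begin{proof}
Put $F(x):=x^{-\rho}f(x)$. For $x\ge1$ and $k\ge1$,
Lemma~\ref{L:real} gives
$A^{-k}f(2^kx)-A^{-(k-1)}f(2^{k-1}x)=A^{-k}g(2^kx)$. Summing over
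$k$,
\begin{equation}\label{tele}
  x^\rho F(2^mx)=f(x)+\sum_{1\le k\le m}2^{-\rho k}g(2^kx)
  \qquad(x\ge1,\ m\ge0).
\end{equation}
As $x^\rho$ and $x^{-\rho}$ are bounded on $[1,2]$, condition (iv)
says precisely that $F(2^mx)$ converges uniformly on $[1,2]$ as
$m\to\infty$.

(iii)$\Rightarrow$(iv). By periodicity, $F(2^mx)=P(\log_2x)+o(1)$ as
$m\to\infty$. This is uniform in $x\ge1$, because $2^mx\ge2^m$.

(iv)$\Rightarrow$(ii). The uniform limit of $F(2^mx)$ is continuous
on $[1,2]$ and takes the same value $\lim_mF(2^m)$ at both endpoints.
It is therefore $P(\log_2x)$ for a continuous $1$-periodic $P$. With
$y=2^mx$, the uniform convergence reads
$\sup_{2^m\le y\le2^{m+1}}|F(y)-P(\log_2y)|\to0$, which is (ii).

(ii)$\Rightarrow$(iii) and (ii)$\Rightarrow$(i) are immediate.

(i)$\Rightarrow$(ii). Let $n$ be $\lfloor x\rfloor$ or
$\lfloor x\rfloor+1$, so that $n/x\to1$ as $x\to\infty$. Since $P$ is
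bounded and uniformly continuous,
\[
  x^{-\rho}f(n)=(n/x)^\rho\bigl(P(\log_2n)+o(1)\bigr)
  =P(\log_2x)+o(1).
\]
By \eqref{interp}, $F(x)$ is a combination of these two quantities
with bounded weights of sum $1$. So (ii) holds with the same $P$.

Now let $P$ be as in any of (i)--(iii). For fixed $x\ge1$, the left
side of \eqref{tele} tends to $x^\rho P(\log_2x)$. Hence \eqref{Q}
converges and \eqref{identity} holds, and then
$x^{-\rho}Q(x)=P(\log_2x)-F(x)\to0$. For $0<x<1$, choose $j$ with
$2^jx\ge1$; the terms of \eqref{Q} with $k>j$ form the convergent
series $A^{-j}Q(2^jx)$.

Finally, $f-g$ equals $f(1)$ at $1$ and $Af(1)$ at $2$. For $x=2^t$
with $0\le t<1$, \eqref{interp} therefore gives
$x^{-\rho}(f(x)-g(x))=f(1)P_0(t)$, and \eqref{identity} becomes
\[
  P(t)=x^{-\rho}\bigl(g(x)+Q(x)\bigr)+f(1)P_0(t).
\]
This is \eqref{P} for $0\le t<1$, where the terms with $m<0$ vanish.
Both sides of \eqref{P} are $1$-periodic, so it holds for all $t$.
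\end{proof}

The sufficient conditions of \cite[Corollaries~2.13 and~2.14]{HJT22}
follow as they do there.

\begin{cor}
The conclusions of Theorem~\ref{main} hold if
$\sum_m2^{-\rho m}\max_{2^m\le n\le2^{m+1}}|g(n)|<\infty$. If
$g(n)=O(n^{\rho-\varepsilon})$ with $\varepsilon>0$, they hold with
$Q(x)=O(x^{\rho-\varepsilon})$ for $x\ge1$.
\end{cor}

\begin{proof}
By \eqref{interp}, $|g(n+t)|\le C\max(|g(n)|,|g(n+1)|)$ for a
constant $C$. Insert this bound in each term of \eqref{Q}.
\end{proof}

\begin{example}
For $g=0$ and $f(1)=1$, condition (iv) is trivial and $P=P_0$. Thus
the continuity of $P_0$, which the proof did not use, is a special
case of the theorem.
\end{example}

\begin{rem}[Random rounding]
Lemma~\ref{L:real} has a second proof, which explains the choice of
$\varphi$. Let $B,B_1,B_2,\dots$ be independent bits, each equal to
$1$ with probability $\alpha/A$, and let $X:=\sum_{j\ge1}B_j2^{-j}$.
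Then $X$ has no atoms and has the same law as $(B+X)/2$. So its
distribution function is continuous and satisfies \eqref{phi}, and
hence is $\varphi$. (This description goes back to \cite{LU} and is
the first construction in \cite[Lemma~2.3]{HJT22}.) Now
\eqref{interp} and \eqref{rec} can be written as
\[
  u(x)=\mathbb E\,u(\lceil x-X\rceil),\qquad
  f(n)-g(n)=A\,\mathbb E\,f\bigl(\lceil\tfrac{n-B}2\rceil\bigr).
\]
For $x\ge2$, substitute $n=\lceil x-X\rceil$ and average. Since
$\lceil\lceil y\rceil/2\rceil=\lceil y/2\rceil$ for real $y$,
\[
  f(x)-g(x)
  =A\,\mathbb E\,f\bigl(\lceil\tfrac x2-\tfrac{B+X}2\rceil\bigr)
  =Af\bigl(\tfrac x2\bigr).
\]
\end{rem}

\section{Extension to other weights and bases}\label{S:ext}

\subsection{Recurrences with one zero weight}

Theorem~\ref{main} fails as stated if $\alpha\beta=0$. For
$(\alpha,\beta)=(2,0)$, $g=0$ and $f(1)=1$, we get
$f(n)=2^{\lfloor\log_2n\rfloor}$, so (iv) holds and (i) does not.
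However, \eqref{phi} is solved by $\varphi(t)=\mathbf 1_{t=1}$ when
$\alpha>0=\beta$, and by $\varphi(t)=\mathbf 1_{t>0}$ when
$\beta>0=\alpha$. Lemma~\ref{L:real} does not require continuity, and
without it the step (iv)$\Rightarrow$(ii) still yields (iii). Hence,
with these choices of $\varphi$, the proof above shows that (iii) and
(iv) are equivalent and imply \eqref{identity}, \eqref{P} and
$Q(x)=o(x^\rho)$.

\subsection{Recurrences splitting into $q$ parts}

Let $q\ge2$ be an integer and consider
\begin{equation}\label{qrec}
  f(n)=\sum_{0\le i<q}\alpha_i
  f\bigl(\lfloor\tfrac{n+i}q\rfloor\bigr)+g(n)\qquad(n\ge q),
\end{equation}
with $f(1),\dots,f(q-1)$ given and $g(x):=0$ for $0\le x\le q-1$. We
allow complex weights, put $A:=\sum_i\alpha_i$, and assume only
\begin{equation}\label{qcond}
  \max_{0\le i<q}|\alpha_i|<|A|.
\end{equation}
Fix $\rho\in\mathbb C$ with $q^\rho=A$, where
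$x^\rho:=e^{\rho\log x}$ for $x>0$. With
$s_j:=\sum_{q-j\le i<q}\alpha_i$, replace the second line of
\eqref{phi} by the equations of \cite[Section~7]{HJT22}:
\begin{equation}\label{qphi}
  A\varphi\bigl(\tfrac{j+t}q\bigr)=s_j+\alpha_{q-1-j}\,\varphi(t)
  \qquad(0\le j<q,\ 0\le t\le1).
\end{equation}

\begin{thm}\label{T:q}
Under \eqref{qcond}, exactly one continuous
$\varphi:[0,1]\to\mathbb C$ with $\varphi(0)=0$ and $\varphi(1)=1$
satisfies \eqref{qphi}. With this $\varphi$, Theorem~\ref{main} holds
for \eqref{qrec}, with $2$ replaced by $q$ throughout and
$f(1)P_0(t)$ replaced by $q^{-\rho\{t\}}u(q^{\{t\}})$. Here $u$ is
the interpolant \eqref{interp} of the values
$f(1),\dots,f(q-1),Af(1)$ at $1,\dots,q$.
\end{thm}

\begin{proof}
Define $T$ from \eqref{qphi} as in Lemma~\ref{L:phi}. The $j$th piece
of $T\psi$ runs from $s_j/A$ to $s_{j+1}/A$, where $s_0=0$ and
$s_q=A$. So $T$ maps the space into itself, and it is a contraction
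by \eqref{qcond}.

For $n=qk+j\ge q$ with $0\le j<q$, the sum in \eqref{qrec} is
$(A-s_j)f(k)+s_jf(k+1)$. This equals $Af(\frac nq)$, because
$\varphi(\frac jq)=s_j/A$. Thus $D(x):=f(x)-Af(\frac xq)-g(x)$
vanishes at the integers $n\ge q$. By \eqref{qphi}, $D(n+t)$ is
$\varphi$-affine, so $D(x)=0$ for all $x\ge q$.

The proof of Theorem~\ref{main} used only this equation, the
continuity and boundedness of $\varphi$, and, in its last step, the
values of $f-g$ on $[1,2]$. It therefore applies with $q$ in place of
$2$, since $f-g=u$ on $[1,q]$.
\end{proof}

\begin{rem}
For $q=2$ and $\alpha,\beta<0$, condition \eqref{qcond} holds. Take
$\rho=\log_2|A|+\pi\mathrm i/\log2$, as suggested in
\cite[Remark~6.3]{HJT22}. Then
$x^\rho P(\log_2x)=x^{\log_2|A|}\widetilde P(\log_2x)$, where
$\widetilde P(t):=e^{\pi\mathrm it}P(t)$ satisfies
$\widetilde P(t+1)=-\widetilde P(t)$. So Theorem~\ref{T:q} contains
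the antiperiodic version of Theorem~\ref{main} given in
\cite[Theorem~6.1]{HJT22}.
\end{rem}

\end{document}
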